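\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title[Logarithmic sheaves on the plane and the cubic surface]
{Logarithmic sheaves on the plane and on the cubic surface:
short proofs of stability and of the Torelli property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

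\begin{abstract}
Huh, Marchesi, Pons-Llopis and Vall\`es proved that, on a smooth cubic surface,
the logarithmic bundle of the pull-back of a plane line or conic is stable and
determines the curve. We give a short proof of this theorem and of their Torelli
results for generalized logarithmic sheaves. Stability follows from one lemma on
the $27$ conic pencils, and holds for all smooth irreducible curves of degree $3$
to $6$. The Torelli statements follow from conditions on a $3\times3$ matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth curve $D$ on a smooth projective surface $X$ gives rise to a vector
bundle $\Omega^1_X(\log D)$ of rank two, whose sections are the $1$-forms with at
most logarithmic poles on $D$. Its dual $\Tt_X(-\log D)\subset\Tt_X$ consists of
the vector fields that are tangent to $D$. These sheaves go back to Deligne
\cite{De} and Saito \cite{Sa}. Since the work of Dolgachev and Kapranov \cite{DK}
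on hyperplane arrangements, one speaks of the \emph{Torelli property} when the
divisor can be read off from the isomorphism class of the bundle. By a theorem of
Ueda and Yoshinaga \cite{UY}, a smooth plane curve fails to have this property
exactly when its equation can be written as $h(x,y)+z^d$, that is, when it is of
\emph{Sebastiani--Thom type}. Lines and conics are always of this type.

Huh, Marchesi, Pons-Llopis and Vall\`es \cite{HMPV} asked what happens after
blowing up a finite set $Z$. For $Z\subset D$ they introduced the
\emph{generalized logarithmic sheaf} $\Omega^1_X(\log(D,Z))$, and they studied its
Torelli problem for plane conics and cubics. Their paper culminates in the
following result, which we call the main theorem
\cite[Theorems 5.4 and 5.8, Proposition 5.6]{HMPV}. On a smooth cubic surface $S$,
presented as a blow-up of $\PP^2$ with $L$ the pull-back of a line, the logarithmic
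bundle of a smooth curve in $|\Oo_S(L)|$ or $|\Oo_S(2L)|$ is $\mu$-stable and
determines the curve.

The stability proof in \cite{HMPV} restricts a destabilizing line bundle to many
rational curves and then eliminates the surviving classes one at a time. For
$|\Oo_S(2L)|$ it involves a table of eleven cases, a study of conics with fourfold
contact and a second cubic surface. Huh and Jeong \cite[Section 2]{HJ2} later
followed the same strategy for hyperplane sections of $S$. The Torelli results of
\cite{HMPV} are obtained from jumping lines and explicit free resolutions.

The purpose of this note is to replace these arguments with two observations. The
first is that a line bundle destabilizing $\Tt_S(-\log D)$ can be identified
without looking at $D$: it is a subsheaf of $\Tt_S$ of degree at least $-1$, and
this forces it to be tangent to a pencil of conics. The second is that an
isomorphism between the logarithmic bundles of two smooth plane curves is a
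constant $3\times 3$ matrix, on which each point of $Z$ imposes a linear condition.

Several ingredients come from earlier work. Fahlaoui \cite{Fa} bounded the degrees
of invertible subsheaves of the cotangent bundle of a del Pezzo surface by comparing
them with the subsheaves defined by pencils, and Liu \cite{Liu} pursued this on
cubic surfaces. Lemma \ref{key} belongs to that circle of ideas, and restriction
to conics is also used in \cite{HMPV}. The comparison of two curves through their
partial derivatives is the method of \cite{UY}, and Lemma \ref{split} is the
standard argument on Harrison's center of a form \cite{Hs}. Logarithmic bundles on
a blow-up are described as modifications of pull-backs in \cite[Section 2]{HJ1}.
Lemma \ref{local}(b) and the idea of recovering a conic from its tangent lines
through $Z$ are from \cite{HMPV}. None of these results is assumed here. Apart from
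general facts on surfaces and sheaves, we use only the classical properties of
cubic surfaces listed in Subsection \ref{sub-key}.

The note is arranged as follows. Section \ref{sec-prel} contains a local
computation on blow-ups and the Key Lemma on conic pencils. Section \ref{sec-tor}
translates the Torelli problem into linear algebra. In Section \ref{sec-in} we take
$Z$ inside a smooth plane curve $C$ of any degree $d$, and we show
(Theorem \ref{inside}) that:
\begin{itemize}
\item the Torelli property fails for $(C,Z)$ exactly when
$C=V(h(x,y)+z^d)$ with $h\neq0$ and $Z\subset V(z)$ in suitable coordinates.
\end{itemize}
For $d=2,3$ this recovers \cite[Theorems 4.6 and 4.11]{HMPV}; see
Remark \ref{reading} on the wording of the latter. In Section \ref{sec-out} we take
$Z$ outside the curve, and we show that:
\begin{itemize}
\item $\Omega^1_S(\log D)$ is $\mu$-stable for every smooth irreducible curve
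$D\subset S$ of degree $3$ to $6$ (Proposition \ref{stable});
\item the main theorem holds on every smooth cubic surface (Theorem \ref{main});
\item for each $d\ge3$, the Torelli property holds for $|\Oo_S(dL)|$ when the six
points are general (Proposition \ref{higher}).
\end{itemize}
The proof of the main theorem does not depend on Section \ref{sec-in}.

\section{Preliminaries}\label{sec-prel}

The base field is $\CC$. Let $D$ be a smooth curve on a smooth surface $X$, given
by $t=0$ in local coordinates $(s,t)$. Then $\Omega^1_X(\log D)$ has the local
basis $ds,\,dt/t$, and $\Tt_X(-\log D)$ has the dual basis
$\partial_s,\,t\partial_t$. The residue of $\alpha\,ds+\beta\,dt/t$ is
$\beta_{|D}$, and there is an exact sequence
\begin{equation}\label{res}
0\longrightarrow\Omega^1_X\longrightarrow\Omega^1_X(\log D)
\longrightarrow\Oo_D\longrightarrow0 .
\end{equation}
We often use Hartogs' principle: on a smooth surface, sections of vector bundles,
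and hence isomorphisms between them, extend uniquely across finite sets.

\subsection{Blow-ups and generalized logarithmic sheaves}

Let $\pi:\widetilde X\to X$ be the blow-up of a finite set $Z$, and let
$\widetilde D$ be the strict transform of $D$. The points of the exceptional curve
$E_p$ over $p\in Z$ are the lines $\CC w\subset T_pX$.

\begin{definition}[\cite{HMPV}]
For $Z\subset D$, the \emph{generalized logarithmic sheaf} of $(D,Z)$ is
$\Omega^1_X(\log(D,Z))=\pi_*\Omega^1_{\widetilde X}(\log\widetilde D)$.
\end{definition}

\begin{lemma}\label{local}
\leavevmode
\begin{itemize}
\item[(a)] The differential of $\pi$ identifies $\Tt_{\widetilde X}$ with the sheaf
of sections of $\pi^*\Tt_X$ whose value at each point $\CC w$ of each $E_p$ lies in
$\CC w$.
\item[(b)] If $Z\subset D$, then $\Omega^1_X(\log(D,Z))$ is the subsheaf of
$\Omega^1_X(\log D)$ of forms whose residue vanishes on $Z$.
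\end{itemize}
\end{lemma}

\begin{proof}
Take coordinates $(s,t)$ centered at $p\in Z$, and the chart $(s,u)$ of
$\widetilde X$ with $t=su$. The differential of $\pi$ sends $\partial_s$ to
$\partial_s+u\partial_t$ and $\partial_u$ to $s\partial_t$. The point $(0,u)$ is the
line spanned by $\partial_s+u\partial_t$, so (a) holds in this chart, and by
symmetry in the other one.

For (b), the push-forward is contained in $\Omega^1_X(\log D)$ by Hartogs'
principle. Let $D=V(t)$, so that $\widetilde D=V(u)$. The form
$\alpha\,ds+\beta\,dt/t$ pulls back to $\alpha\,ds+\beta\,du/u+\beta\,ds/s$, which
has no pole along $E_p=V(s)$ if and only if $\beta(p)=0$.
\end{proof}

\subsection{The Key Lemma}\label{sub-key}

Let $\pi:S\to\PP^2$ be the blow-up of six points $Z=\{p_1,\dots,p_6\}$ \emph{in
general position}, meaning that no three are collinear and no conic contains all
six. Let $E_1,\dots,E_6$ be the exceptional curves and $L$ the pull-back of a line.
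We use the following facts from \cite[Section V.4]{Ha}.
\begin{itemize}
\item[(S1)] The class $H=-K_S=3L-\sum E_i$ embeds $S$ in $\PP^3$ as a cubic surface.
It contains $27$ lines, each of self-intersection $-1$.
\item[(S2)] A divisor that has positive intersection with every line is ample
\cite[V.4.11]{Ha}.
\item[(S3)] Any given line is the curve $E_1$ for some presentation of $S$ as such a
blow-up \cite[V.4.10 and its proof]{Ha}.
\end{itemize}
Degrees and slopes on $S$ are taken with respect to $H$.

Let $\ell\subset S$ be a line. The planes through $\ell$ cut out a base point free
pencil of conics, of class $F_\ell=H-\ell$, which defines a morphism
$\rho_\ell:S\to\PP^1$. We have $F_\ell^2=0$, so no fiber is a double line. The
differential
\[
d\rho_\ell:\Tt_S\longrightarrow\rho_\ell^*\Tt_{\PP^1}\cong\Oo_S(2F_\ell)
\]
is therefore surjective outside a finite set. Its kernel $\Tt_\ell$ is an
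invertible sheaf of class $H-2F_\ell$, and so has degree $3-4=-1$.

\begin{lemma}[Key Lemma]\label{key}
Every invertible subsheaf of $\Tt_S$ of degree $-1$ is one of the $\Tt_\ell$.
\end{lemma}

\begin{proof}
Suppose that $\Oo_S(M)\subset\Tt_S$ has degree $-1$ and differs from every
$\Tt_\ell$. An inclusion of invertible sheaves of equal degree is an equality, so
$d\rho_\ell$ is nonzero on $\Oo_S(M)$. Thus the class $2F_\ell-M$ is effective.
Intersecting it with the nef class $F_\ell$ gives
\[
0\le -M\cdot(H-\ell)=1+M\cdot\ell=(H+M)\cdot\ell
\qquad\text{for every line }\ell .
\]

Put $B=H+M$, a class of degree $2$. By (S2), $nB+H$ is ample for all $n\geq0$, so
$B^2\ge0$. Since $\mathrm h^2(B)=\mathrm h^0(-H-B)=0$, Riemann--Roch gives
$\mathrm h^0(B)\ge1+(B^2+2)/2>0$. A member of $|B|$ is neither a double line nor a
pair of skew lines, because $B^2\ge 0$. It is therefore a reduced plane conic,
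residual to some line $\ell$. This says that $M\sim-\ell$.

By (S3) we may assume $\ell=E_1$. We then have a nonzero vector field on
$S\setminus E_1$. By Hartogs' principle it comes from a vector field on $\PP^2$,
and by Lemma \ref{local}(a) the latter vanishes at $p_2,\dots,p_6$. But a vector
field on $\PP^2$ is a $3\times3$ matrix modulo scalars, and its zeros are the
eigenvectors. A matrix with four eigenvectors, any three of them independent, is
scalar. So the vector field is zero, a contradiction.
\end{proof}

\section{The Torelli property in terms of matrices}\label{sec-tor}

We say that the Torelli property holds for a pair $(C,Z)$, with $C$ a smooth plane
curve and $Z\subset C$ finite, if no other smooth curve of the same degree through
$Z$ has an isomorphic generalized logarithmic sheaf. It holds for a linear system
if distinct smooth members have non-isomorphic logarithmic bundles.

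View $\PP^2$ as the set of lines in $W=\CC^3$. We use the same letter for a point
and for a vector spanning it. Let $C=V(f)$ and $C'=V(g)$ be smooth curves of degree
$d\geq1$, and write $\nabla f_\xi\in W^\vee$ for the differential of $f$ at
$\xi\in W$.

The Euler sequence presents $\Tt_{\PP^2}$ as the quotient of $W\otimes\Oo(1)$ by
the Euler field. A local section $v$ of $W\otimes\Oo(1)$ gives a field tangent to
$C$ exactly when $f$ divides $\nabla f(v)$. By Euler's identity, there is then a
unique way to subtract a multiple of the Euler field from $v$ so that
$\nabla f(v)=0$. As $C$ is smooth, we obtain the familiar exact sequence
\begin{equation}\label{jac}
0\longrightarrow\Tt_{\PP^2}(-\log C)\longrightarrow W\otimes\Oo(1)
\xrightarrow{\ \nabla f\ }\Oo(d)\longrightarrow0 .
\end{equation}
After trivializing $\Oo(1)$ at a point $p$, the map
$\Tt_{\PP^2}(-\log C)\to\Tt_{\PP^2}$ on fibers is the projection
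\begin{equation}\label{fiber}
\ker\nabla f_p\longrightarrow W/\CC p .
\end{equation}
It is bijective for $p\notin C$, and has kernel $\CC p$ for $p\in C$.

\begin{lemma}\label{matrix}
Up to nonzero scalars, the isomorphisms
$\varphi:\Tt_{\PP^2}(-\log C)\to\Tt_{\PP^2}(-\log C')$ are the restrictions of the
matrices $A\in\mathrm{GL}(W)$ that satisfy
\begin{equation}\label{star}
\nabla g_\xi(Av)=\nabla f_\xi(v)\qquad\text{for all }\xi,v\in W .
\end{equation}
\end{lemma}

\begin{proof}
Such a matrix gives an isomorphism by \eqref{jac}. Conversely, let $\varphi$ be
given. If $d=1$, it is a linear isomorphism $\ker f\to\ker g$, which extends to an
$A\in \mathrm{GL}(W)$ with $g\circ A=f$. If $d\ge2$, apply
$\Hom(-,W\otimes\Oo(1))$ to \eqref{jac}. Since
$\mathrm H^0(\Oo(1-d))=\mathrm H^1(\Oo(1-d))=0$, the map $\varphi$ extends uniquely
to an endomorphism $A$ of $W\otimes\Oo(1)$, that is, to a constant matrix. The same
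holds for $\varphi^{-1}$, so $A$ is invertible. It induces a nonzero scalar on the
quotient $\Oo(d)$, and dividing $A$ by this scalar gives \eqref{star}.
\end{proof}

\begin{proposition}\label{crit}
Let $\pi:\widetilde X\to\PP^2$ be the blow-up of a finite set $Z$.
\begin{itemize}
\item[(a)] Let $Z\subset C\cap C'$. Then
$\Omega^1_{\PP^2}(\log(C,Z))\cong\Omega^1_{\PP^2}(\log(C',Z))$ if and only if some
$A\in\mathrm{GL}(W)$ satisfying \eqref{star} has every $p\in Z$ as an eigenvector.
\item[(b)] If $\Omega^1_{\widetilde X}(\log\widetilde C)\cong
\Omega^1_{\widetilde X}(\log\widetilde C')$, then there is an $A\in\mathrm{GL}(W)$
satisfying \eqref{star} and, for each $p\in Z\setminus(C\cup C')$, a scalar
$\lambda_p$ with
\begin{equation}\label{scalar}
(A-\lambda_p)(\ker\nabla f_p)\subset\CC p .
\end{equation}
The converse holds when $Z$ is disjoint from $C\cup C'$.
\end{itemize}
\end{proposition}

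\begin{proof}
In both cases, restrict an isomorphism to $\PP^2\setminus Z$, dualize it and extend
it across $Z$. This yields an isomorphism $\varphi$ as in Lemma \ref{matrix}. It
remains to find the condition that a point $p\in Z$ imposes on $\varphi$.

(a) By Lemma \ref{local}(b), the condition is that $\varphi_p$ matches the two
residues at $p$ up to a scalar. The residue at $p$, as an element of the fiber of
$\Tt_{\PP^2}(-\log C)$, is $t\partial_t$. It spans the kernel $\CC p$ of
\eqref{fiber}, and likewise for $C'$. So the condition is $Ap\in\CC p$.

(b) Near a point $p\notin C\cup C'$, the map $\varphi$ is an automorphism of
$\Tt_{\PP^2}$. The condition is that $\pi^*\varphi$ maps $\Tt_{\widetilde X}$ onto
itself near $E_p$. By Lemma \ref{local}(a), this means that $\varphi_p$ preserves
every line of $T_p\PP^2$, that is, $\varphi_p$ is a scalar. Through \eqref{fiber},
this is \eqref{scalar}.
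\end{proof}

When $d=2$, the pairings $\nabla f_\xi(v)$ and $\nabla g_\xi(v)$ are symmetric and
nondegenerate, and \eqref{star} becomes
\begin{equation}\label{conic}
\nabla g_{Av}=\nabla f_v\qquad\text{for all }v\in W .
\end{equation}

\section{Fixed points inside the divisor}\label{sec-in}

We first describe the solutions of \eqref{star} in degree at least three.

\begin{lemma}\label{split}
Let $d\ge3$ and $C\ne C'$, and let $A$ satisfy \eqref{star}. In suitable
coordinates,
\[
A=\diag(a_1,a_2,a_3)\ \text{ with }\ a_3\neq a_1,a_2,
\qquad f=h(x,y)+z^d .
\]
If moreover $a_1\ne a_2$, we can take $h=x^d+y^d$.
\end{lemma}

\begin{proof}
Let $\Phi$ and $\Gamma$ be the symmetric $d$-linear forms of $f$ and $g$.
Polarizing \eqref{star} gives $\Phi(v_1,\dots,v_d)=\Gamma(Av_1,v_2,\dots,v_d)$. By
symmetry, $A$ can be moved from one argument of $\Gamma$ to any other. The same is
then true for $\Phi$, and for every polynomial in $A$.

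If $A$ were not diagonalizable, some polynomial $N$ in $A$ would satisfy $N\ne0$
and $N^2=0$. As $d-1\ge2$, we would get $\Phi(w,Nv,\dots,Nv)=0$ for all $v,w$, and
any $Nv\neq 0$ would be a singular point of $C$. So $A$ is diagonalizable. It is
not scalar because $C\neq C'$, so it has a simple eigenvalue $a_3$.

The form $\Phi$ vanishes whenever two of its arguments are eigenvectors with
different eigenvalues. Hence $f$ is the sum of its restrictions to the eigenspaces.
These are nonzero because $C$ is smooth, and it remains to rescale the coordinates.
\end{proof}

\begin{theorem}\label{inside}
Let $C=V(f)$ be a smooth plane curve of degree $d\geq 1$ and $Z\subset C$ a finite
set. The Torelli property fails for $(C,Z)$ if and only if, in suitable
coordinates,
\[
f=h(x,y)+z^d\ \text{ with }h\ne0,\qquad Z\subset V(z).
\]
In that case the curves $C_a=V(h+az^d)$, $a\in\CC^\times$, all have isomorphic
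sheaves $\Omega^1_{\PP^2}(\log(C_a,Z))$.
\end{theorem}

\begin{proof}
If $f$ and $Z$ are of this form, the curves $C_a$ are smooth, pairwise distinct and
contain $Z$. Proposition \ref{crit}(a) applies with $g=h+az^d$ and
$A=\diag(1,1,a^{-1})$.

Conversely, let $C'\ne C$ and $A$ be as in Proposition \ref{crit}(a). If $d=1$,
take $z=g$ and $x=f-g$. If $d=2$, then \eqref{conic} shows that $C$ and $C'$ are
tangent at each point of $Z$, so $|Z|\le2$ by B\'ezout's theorem. Choose a line
$V(z)\supset Z$ transverse to $C$ and complete the square. If $d\ge3$, use the
coordinates of Lemma \ref{split}. An eigenvector of $A$ either lies on $V(z)$ or is
the point $[0:0:1]$, which is not on $C$.
\end{proof}

\begin{corollary}\label{low}
The Torelli property holds for a line if and only if $|Z|\ge2$, and for a smooth
conic if and only if $|Z|\ge3$. If $Z$ lies on two of the cubics
$D_a=V(x^3-y^3+az^3)$, $a\in\CC^\times$, then it lies on all of them, and the
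isomorphism class of $\Omega^1_{\PP^2}(\log(D_a,Z))$ does not depend on $a$. This
applies to the three inflection points on $V(z)$.
\end{corollary}

\begin{proof}
For $d\le2$, the condition in Theorem \ref{inside} says that $Z$ lies on a line
transverse to $C$. Two distinct cubics $D_a$ meet only on $V(z)$.
\end{proof}

\begin{remark}\label{reading}
The statement on conics is \cite[Theorem 4.6]{HMPV}. The statement on cubics is
what is proved under \cite[Theorem 4.11]{HMPV}, where $Z$ ``determines'' the curve
if it does so within the family $\{D_a\}$. The wording of that theorem allows any
three aligned inflection points, but it must be understood as referring to a side
of the triangle $xyz=0$. Indeed, if $x^3+y^3+z^3=h(x',y')+z'^3$ in other
coordinates, then $z'$ divides the Hessian, which is a multiple of $xyz$. By
Theorem \ref{inside}, the Fermat cubic with its three inflection points on
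$x+y+z=0$ therefore does have the Torelli property.
\end{remark}

\section{Fixed points outside the divisor}\label{sec-out}

We return to the cubic surface $\pi:S\to\PP^2$ of Subsection \ref{sub-key}. The
smooth members of $|\Oo_S(dL)|$ are the curves $\pi^{-1}(C)$, where $C$ is a smooth
plane curve of degree $d$ disjoint from $Z$. They are irreducible of degree $3d$.

\subsection{Cubic and sextic curves}

\begin{proposition}\label{stable}
If $D\subset S$ is a smooth irreducible curve with $3\le D\cdot H\le6$, then
$\Omega^1_S(\log D)$ is $\mu$-stable with respect to $H$.
\end{proposition}

\begin{proof}
It is equivalent to treat the dual $\Tt_S(-\log D)$, whose slope is
$(3-D\cdot H)/2\ge-3/2$. If it is not $\mu$-stable, it has an invertible subsheaf
of degree $k\ge-1$. Twisting this subsheaf by $\Oo_S(-(k+1)E_1)$ gives one of degree
$-1$. By Lemma \ref{key}, we get $\Tt_\ell\subset\Tt_S(-\log D)$ for some line
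$\ell$. So at its general point $D$ is tangent to the fiber of $\rho_\ell$. Then
$\rho_\ell$ is constant on $D$, and $D\cdot H\le F_\ell\cdot H=2$, a contradiction.
\end{proof}

\begin{theorem}[Huh--Marchesi--Pons-Llopis--Vall\`es]\label{main}
Let $j\in\{1,2\}$. For every smooth curve $D\in|\Oo_S(jL)|$, the bundle
$\Omega^1_S(\log D)$ is $\mu$-stable with respect to $H$ and has Chern classes
$(K_S+jL,7)$. The Torelli property holds for $|\Oo_S(jL)|$, and the rational map
\[
\Psi_j:\PP\mathrm H^0(\Oo_S(jL))\dashrightarrow\mathbf M^H_S(K_S+jL,7),
\qquad D\longmapsto[\Omega^1_S(\log D)],
\]
to the moduli space of stable sheaves of rank two is defined and injective on the
open set of smooth curves.
\end{theorem}

\begin{proof}
Stability is Proposition \ref{stable}. From \eqref{res} and $c_2(\Omega^1_S)=9$ we
get $c_1=K_S+D$ and
\[
c_2=9+K_S\cdot D+D^2=9-3j+j^2=7 .
\]

For the Torelli property, suppose that two distinct smooth curves $C=V(f)$ and
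$C'=V(g)$ of degree $j$, disjoint from $Z$, give isomorphic bundles on $S$. Let $A$
be as in Proposition \ref{crit}(b).

Let $j=1$, and pick $v\in C\setminus C'$. By \eqref{star} the point $Av$ lies on
$C'$, so $v$ and $Av$ are independent. By \eqref{scalar}, every $p\in Z$ is
proportional to $Av-\lambda_pv$. Thus $Z$ lies on a line, a contradiction.

Let $j=2$, and let $v\in C$ be a point whose tangent line passes through some
$p\in Z$. Then $\nabla f_p(v)=\nabla f_v(p)=0$, so $w=Av$ lies on this tangent line
by \eqref{scalar}. By \eqref{conic} we have $\nabla g_w=\nabla f_v$, and hence
$2g(w)=\nabla f_v(w)=0$. So the same line is tangent to $C'$ at $w$. Each of the six
points of $Z$ therefore lies on two common tangents of $C$ and $C'$. A line contains
at most two points of $Z$, so there are at least six common tangents. This
contradicts B\'ezout's theorem for the two dual conics.

Finally, let $U$ be the open set of smooth members. The relative $1$-forms on
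$S\times U\to U$ with logarithmic poles along the universal curve form a vector
bundle, which restricts to $\Omega^1_S(\log D)$ over $D\in U$. Hence $\Psi_j$ is a
morphism on $U$, and we have just shown that it is injective.
\end{proof}

\subsection{Curves in $|\Oo_S(dL)|$ for $d\geq 3$}

Part (a) of the next statement contains \cite[Proposition 5.9]{HMPV}.

\begin{proposition}\label{higher}
\leavevmode
\begin{itemize}
\item[(a)] If $[1:0:0]\in Z$, the strict transforms of the cubics $D_a$ of
Corollary \ref{low} have pairwise non-isomorphic logarithmic bundles.
\item[(b)] Fix $d\ge3$. For $(p_1,\dots,p_6)$ in a nonempty Zariski open subset of
$(\PP^2)^6$, the Torelli property holds for $|\Oo_S(dL)|$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $e_1,e_2,e_3$ be the coordinate basis of $W$.

(a) For $D_a$ and $D_b$, equation \eqref{star} forces $A=\diag(1,1,a/b)$. At $p=e_1$
we have $\ker\nabla f_p=\langle e_2,e_3\rangle$, so \eqref{scalar} gives $a=b$.

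(b) Suppose that the property fails. Take $A$ as in Proposition \ref{crit}(b) and
coordinates as in Lemma \ref{split}. Let $p\in Z$. Since $A-\lambda_p$ maps a plane
into a line, $\lambda_p$ is an eigenvalue. Moreover $p$ lies in the image of
$A-\lambda_p$. This is clear from \eqref{scalar} unless $\ker\nabla f_p$ is the
$\lambda_p$-eigenspace. In that case it equals $\langle e_1,e_2\rangle$, so both
partial derivatives of $h$ vanish at $p$. Smoothness of $C$ then gives $p=e_3$,
which is again in the image.

If $a_1=a_2$, it follows that $Z\subset V(z)\cup\{e_3\}$, which is impossible. So
$f=x^d+y^d+z^d$ and $Z\subset V(xyz)$. By general position, each side of this
triangle contains two points of $Z$, and none of them is a vertex. For
$p=(x,y,0)\in Z$ we have $\lambda_p=a_3$, and \eqref{scalar} applied to
$(y^{d-1},-x^{d-1},0)$ gives
\[
(a_1-a_3)y^d+(a_2-a_3)x^d=0 .
\]
Hence $(y/x)^d$ takes the same value at both points of $Z\cap V(z)$. After
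renumbering, the cross-ratio of $p_1,p_2$ with the two points where
$\overline{p_1p_2}$ meets $\overline{p_3p_4}$ and $\overline{p_5p_6}$ is thus a
$d$-th root of unity. For each numbering this cross-ratio is a nonconstant rational
function on $(\PP^2)^6$, so $Z$ is confined to a proper closed subset.
\end{proof}

\section{Final remarks and further questions}

Neither stability nor the Torelli property in Theorem \ref{main} extends to all
degrees without further hypotheses.

(i) In Proposition \ref{higher}(b), general position is not enough. Let $\eta$ be a
primitive cube root of unity, and let $Z$ consist of the points $[1:\zeta:0]$ and
$[0:1:\zeta]$ for $\zeta=1,\eta$, and $[\zeta:0:1]$ for $\zeta=1,\eta^2$. No product
of three of the $\zeta$ is $-1$, and the product of all six is not $1$. So $Z$ is in
general position by the theorems of Menelaus and Carnot. The cubics
\[
f_t=x^3/t_1+y^3/t_2+z^3/t_3,\qquad t_1+t_2+t_3=0,\quad t_1t_2t_3\ne0,
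\]
are smooth and avoid $Z$, and $A=\diag(t_i'/t_i)$ satisfies \eqref{star} for $f_t$
and $f_{t'}$. At $p=(1,\zeta,0)$, the kernel of $\nabla f_t$ is spanned by $e_3$ and
$v=(t_1,-\zeta t_2,0)$. Modulo $p$ we have $v\equiv-t_3e_1$ and
$Av\equiv-t_3'e_1$, so \eqref{scalar} holds with $\lambda_p=t_3'/t_3$. By cyclic
symmetry it holds at every point of $Z$. On this cubic surface, a one-parameter
family in $|\Oo_S(3L)|$ therefore has a single logarithmic bundle.

(ii) In Proposition \ref{stable}, some upper bound on the degree is needed. Let $q$
be the product of the equations of four of the conics through five points of $Z$.
Its multiplicities $m_i$ at the points $p_i$ are positive and add up to $20$. For a
general linear form $l$ and a general constant $c$, the curve $V(q+cl^8)$ avoids $Z$
and is smooth by Bertini's theorem. Let $D\in|\Oo_S(8L)|$ be its preimage. The form
$d\log(c+q/l^8)$ has a simple pole along $V(l)$ and vanishes to order $m_i-1$ along
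$E_i$. It gives an inclusion
$\Oo_S(-L+\sum(m_i-1)E_i)\subset\Omega^1_S(\log D)$. This subsheaf has degree $11$,
while the bundle has slope $21/2$.

\begin{question}
What is the least $d$ for which some smooth $D\in|\Oo_S(dL)|$ has a logarithmic
bundle that is not $\mu$-stable? By Theorem \ref{main} and (ii), it lies between $3$
and $8$.
\end{question}

\end{document}
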